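\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof2}{\par\noindent{\it Proof. }}{\hfill$\diamond$\par}

\title{{\bf There is only one infinite family of\\ $5$-vertex-critical $P_5$-free graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is \emph{$k$-vertex-critical} if its chromatic number is $k$ and drops whenever a vertex is deleted. Ho\`ang, Moore, Recoskie, Sawada and Vatshelle constructed an infinite family of $5$-vertex-critical graphs with no induced path on five vertices. We prove that, apart from finitely many exceptions, there are no other such graphs. This determines, for every finite family $\mathcal H$, whether the number of $5$-vertex-critical $(\{P_5\}\cup\mathcal H)$-free graphs is finite, a question that has so far been treated one family at a time. It also gives a certifying $4$-colouring algorithm for the whole class of $P_5$-free graphs, although this class has infinitely many minimal obstructions. The proof does not use a computer. In contrast, for each $k\geq 6$ the number of $k$-vertex-critical $P_5$-free graphs grows at least exponentially with the number of vertices.

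{\bf Keywords.} Graph colouring; Critical graphs; Circular cliques; Ramsey's theorem; Certifying algorithms
\end{abstract}

\section{Introduction}

We consider finite graphs without loops or parallel edges. A \emph{$k$-colouring} of a graph $G$ gives each vertex one of $k$ colours so that the ends of every edge get different colours, and $\chi(G)$ is the least $k$ for which this is possible. We call $G$ \emph{$k$-vertex-critical} if $\chi(G)=k$ and $\chi(G-v)<k$ for every vertex $v$. For a family $\mathcal H$ of graphs, $G$ is \emph{$\mathcal H$-free} if no induced subgraph of $G$ is isomorphic to a member of $\mathcal H$. We use the usual abbreviations $H$-free and $(H_1,H_2)$-free. The $n$-vertex path, cycle and complete graph are $P_n$, $C_n$ and $K_n$. Disjoint union is denoted by $+$, and $mH$ consists of $m$ disjoint copies of $H$.

The $(k+1)$-vertex-critical graphs in a hereditary class are its minimal obstructions to $k$-colouring. If we understand them, then a colouring algorithm for the class can be made \emph{certifying}: it supports a negative answer with an induced subgraph whose non-colourability can be checked without trusting the algorithm. The class of $P_5$-free graphs has been the main testing ground for this idea. Ho\`ang et al.~\cite{HKLSS10} showed that $k$-colouring is polynomial-time solvable in this class for every fixed $k$. Bruce, Ho\`ang and Sawada~\cite{BHS09} and Maffray and Morel~\cite{MM12} showed that it has finitely many minimal obstructions to $3$-colouring. Chudnovsky, Goedgebeur, Schaudt and Zhong~\cite{CGSZ20} extended this to $P_6$-free graphs.

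With four colours, finiteness fails. For $q\geq1$, let $G_q$ be the graph on $\{0,1,\ldots,4q\}$ in which $i<j$ are adjacent if and only if
\[
 j-i\in\{1,4q\}\qquad\text{or}\qquad j-i\equiv 2\text{ or }3 \pmod 4 .
\]
Thus $G_1=K_5$, and $G_2$ is the complement of $C_9$. Ho\`ang, Moore, Recoskie, Sawada and Vatshelle~\cite{HMRSV15} proved that every $G_q$ is $5$-vertex-critical and $P_5$-free.

Later work has concentrated on recovering finiteness by forbidding a second graph. The number of $5$-vertex-critical $(P_5,H)$-free graphs is finite when $H$ is $C_5$~\cite{HMRSV15}, the bull~\cite{HLX22} or the chair~\cite{HL23}. Ju, Jooken, Goedgebeur and Huang~\cite{JJGH25} proved, with the aid of a computer, that the result for the bull remains true with $P_6$ in place of $P_5$. Cameron, Goedgebeur, Huang and Shi~\cite{CGHS21} settled the finiteness question for $(P_5,H)$-free graphs when $H$ has four vertices, and asked about five vertices. Recent progress includes the results of Jooken~\cite{J26} for the chair and the cricket, and the dichotomy of Beaton and Cameron~\cite{BC26} for bipartite $H$. For a single forbidden graph, Rz\k{a}\.zewski~\cite{R26} completed the classification of the finite cases. These results do not describe the critical graphs when there are infinitely many. We do so in the first such case for $P_5$-free graphs.

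\begin{theorem}\label{thm:main}
There is an integer $n_0$ such that every $5$-vertex-critical $P_5$-free graph with more than $n_0$ vertices is isomorphic to $G_q$ for some $q$.
\end{theorem}

The first consequence answers the finiteness question for $5$-vertex-critical graphs in every finitely defined subclass of the $P_5$-free graphs.

\begin{corollary}\label{cor:finite}
Let $\mathcal H$ be a finite family of graphs. There are finitely many $5$-vertex-critical $(\{P_5\}\cup\mathcal H)$-free graphs if and only if some $H\in\mathcal H$ is an induced subgraph of $G_{2|V(H)|}$. In particular, this property of $\mathcal H$ is decidable.
\end{corollary}
\begin{proof}
Suppose that an $h$-vertex graph $H$ is a proper induced subgraph of some $G_q$. As $G_q$ is vertex-transitive (Lemma~\ref{lem:Gq}), we may assume that $H$ avoids the vertex $0$. Its vertices are then integers $i_1<\cdots<i_h$, two of which are adjacent exactly when their difference equals $1$ or is $2$ or $3$ modulo $4$. A gap $i_{r+1}-i_r\geq 6$ can be shortened by $4$ without changing any adjacency. So we may take all these integers in $\{1,\ldots,5h\}$, and $H$ is an induced subgraph of $G_r$ for every $r\geq 2h$.

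Hence, if the condition holds, only finitely many $G_q$ are $\mathcal H$-free, and Theorem~\ref{thm:main} applies. If it fails, then every $G_q$ that is larger than all members of $\mathcal H$ is $\mathcal H$-free.
\end{proof}

For example, $\{0,5,10,15,20\}$ induces a $C_5$ in $G_{10}$ and $\{0,5,8,11,16\}$ induces a bull, which recovers the finiteness statements of~\cite{HMRSV15} and~\cite{HLX22}. The second consequence is that no additional forbidden graph is needed for certification.

\begin{corollary}\label{cor:cert}
There is a polynomial-time algorithm that, given a $P_5$-free graph, returns one of the following: a $4$-colouring; a non-$4$-colourable induced subgraph with at most $n_0$ vertices; or a cyclically ordered set of $4q+1$ vertices, for some $q\geq 1$, in which any two vertices at cyclic distance at least $q$ are adjacent.
\end{corollary}
\begin{proof}
Use the algorithm of~\cite{HKLSS10} to find a $4$-colouring if there is one. Otherwise, use it repeatedly to delete vertices while the graph stays non-$4$-colourable. The remaining graph is $5$-vertex-critical. If it has more than $n_0$ vertices, then it is some $G_q$, and Lemma~\ref{lem:Gq} shows how to find the cyclic order.
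\end{proof}

The second outcome can be checked in constant time and the third in quadratic time. The third proves non-$4$-colourability because a stable set contains at most $q$ of the $4q+1$ vertices.

By Theorem~\ref{thm:main}, there is at most one $5$-vertex-critical $P_5$-free graph of each large order. Nothing similar holds with more colours.

\begin{theorem}\label{thm:six}
For every $k\geq6$ and all sufficiently large $n$, there are at least $2^{n/5}$ pairwise non-isomorphic $k$-vertex-critical $P_5$-free graphs with $n$ vertices.
\end{theorem}

Our value of $n_0$ comes from Ramsey's theorem and is very large, and we do not list the exceptional graphs. We also leave open the corresponding description of the large $5$-vertex-critical $P_6$-free graphs.

Section~\ref{sec:pre} collects notation and basic lemmas. Section~\ref{sec:uniform} introduces the main tool, which compares colourings of $G-v$ for many vertices $v$ at once. Theorems~\ref{thm:main} and~\ref{thm:six} are proved in Section~\ref{sec:proofs}.

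\section{Preliminaries}\label{sec:pre}

We write $N(v)$ for the set of neighbours of $v$. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anti-complete} if none are. A vertex outside a set $X$ is \emph{mixed} on $X$ if it has both a neighbour and a non-neighbour in $X$. If $X$ is connected, such a vertex is mixed on an edge of $X$. Consequently, in a $P_5$-free graph no vertex is mixed on two connected sets that are anti-complete to each other.

A set is \emph{homogeneous} if no vertex is mixed on it. A graph is \emph{prime} if it has at least four vertices and its only nonempty homogeneous sets are the singletons and the whole vertex set. To \emph{substitute} a graph $J$ for a homogeneous set $X$ is to replace $X$ by a copy of $J$ whose vertices have the same neighbours outside $X$ as the vertices of $X$ had. A \emph{blow-up} is a graph obtained from a prime graph by substituting a nonempty clique for each vertex. Two distinct vertices are \emph{twins} if they are adjacent and have the same other neighbours. In a blow-up, this means that they belong to the same substituted clique.

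We need the following known results.

\begin{theorem}[\cite{BHS09,MM12}]\label{thm:four}
There is an integer $b$ such that every $k$-vertex-critical $P_5$-free graph with $k\leq4$ has at most $b$ vertices.
\end{theorem}

\begin{lemma}[see {\cite[Lemmas 1 and 5]{JJGH25}}]\label{lem:subst}
Let $X$ be a nonempty homogeneous set in a $k$-vertex-critical graph $G$, and let $r=\chi(G[X])$. Then $G[X]$ is $r$-vertex-critical, and substituting $K_r$ for $X$ gives a $k$-vertex-critical graph.
\end{lemma}

The first part of the next lemma is from~\cite{HMRSV15}.

\begin{lemma}\label{lem:Gq}
The graph $G_q$ has the following properties.
\begin{enumerate}[(i),noitemsep]
\item It is $5$-vertex-critical and $2P_2$-free.
\item The map $i\mapsto i+1$ on $\mathbb Z_{4q+1}$ is an automorphism. The map $i\mapsto qi$ is an isomorphism onto the \emph{circular clique} on $\mathbb Z_{4q+1}$, in which two vertices are adjacent when their cyclic distance is at least $q$.
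\item If $q\geq2$, then $G_q$ has no twins. Moreover, two non-adjacent vertices are consecutive in the circular clique if and only if their neighbourhoods differ in exactly two vertices. In particular, $G_q$ has at most $2(4q+1)$ automorphisms.
\end{enumerate}
\end{lemma}
\begin{proof}
The set of differences defining $G_q$ is invariant under $d\mapsto 4q+1-d$. Multiplication by $q$ sends $4r$, $4r+1$, $4r+2$ and $4r+3$ to $-r$, $q-r$, $2q-r$ and $3q-r$, respectively. So the defining differences are sent onto $\{q,\ldots,3q+1\}$, which proves (ii). In the circular clique the non-neighbours of $i$ are $i\pm1,\ldots,i\pm(q-1)$. For $q\geq2$ this set determines $i$. Two vertices at cyclic distance $d<q$ have neighbourhoods differing in $2d$ vertices. This proves (iii).
\end{proof}

From now on the four colours are the elements of $\mathbb Z_4$. The following lemma uses a classical recolouring argument, compare~\cite{M62}.

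\begin{lemma}\label{lem:cycle}
Let $G$ be a graph that is not $4$-colourable, and let $\phi$ be a $4$-colouring of $G-v$. Then $G$ has a cycle $p_0p_1\cdots p_{4q}p_0$ such that $p_0=v$ and $\phi(p_i)\equiv i\pmod4$ for $i\geq1$. If $q$ is minimum and $p_ip_j\in E(G)$, then $ij\in E(G_q)$.
\end{lemma}
\begin{proof}
Consider the paths in $G-v$ that start at a neighbour of $v$ of colour $1$ and along which the colour increases by $1$ at each step. Let $R$ be the set of vertices on such paths. Adding $1$ to all colours on $R$ gives another colouring of $G-v$. Some neighbour of $v$ has colour $1$ in the new colouring. This neighbour lies in $R$ and has colour $0$ under $\phi$, which gives the cycle.

Let $q$ be minimum and let $i<j$ be non-adjacent in $G_q$. If $i\geq1$ and $j\equiv i\pmod 4$, then $p_i$ and $p_j$ have the same colour. In every other case an edge $p_ip_j$ would give a shorter cycle of the same kind.
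\end{proof}

The proof of the next lemma uses the chains of Chudnovsky, Kim, Oum and Seymour~\cite{CKOS16}, who studied large induced matchings in general prime graphs.

\begin{lemma}\label{lem:matching}
There is an integer $m$ such that every prime $(P_5,K_5)$-free graph is $mP_2$-free.
\end{lemma}
\begin{proof}
Let $H$ be a prime $(P_5,K_5)$-free graph and let $A$ be the vertex set of an edge. Put $A^0=A$, and obtain $A^{r+1}$ from $A^r$ by adding all vertices that are mixed on $A^r$. Since $H$ is prime, these sets eventually equal $V(H)$. For $r\geq2$, a vertex of $A^r\setminus A^{r-1}$ is mixed on $A^{r-1}$ but not on $A^{r-2}$. Working backwards from any $z\notin A$, we therefore find distinct vertices $z_1,\ldots,z_s=z$ such that $z_1$ is mixed on $A$ and each $z_r$ with $r\geq2$ is either
\begin{itemize}[noitemsep]
\item adjacent to $z_{r-1}$ and anti-complete to $A\cup\{z_1,\ldots,z_{r-2}\}$, or
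\item non-adjacent to $z_{r-1}$ and complete to $A\cup\{z_1,\ldots,z_{r-2}\}$.
\end{itemize}
Four consecutive terms of the first kind, together with the preceding term, induce a $P_5$. Five pairwise non-consecutive terms of the second kind induce a $K_5$. Hence $s\leq24$.

Now suppose that $H$ has a sufficiently large induced matching. Since $H$ is connected, some vertex $z$ lies outside it. Take a sequence as above from each edge of the matching to $z$. By Ramsey's theorem, there are five edges $A_1,\ldots,A_5$ of the matching whose sequences have the same length, and for which the equalities and adjacencies between the $i$th edge and sequence and the $j$th edge and sequence are the same for all $i<j$.

Add the terms of the five sequences to $A_1,\ldots,A_5$ simultaneously, one term at a time. Stop just before the five sets cease to be pairwise disjoint and anti-complete. Call the current sets $B_1,\ldots,B_5$ and the next terms $w_1,\ldots,w_5$. Each $B_i$ is connected and $w_i$ is mixed on it. Choose an edge $x_iy_i$ of $B_i$ with $w_i$ adjacent to $x_i$ and not to $y_i$. For $j\neq i$, the vertex $w_i$ is not in $B_j$ and is not mixed on $B_j$. So the $w_i$ are distinct. They are pairwise non-adjacent, as $H$ is $K_5$-free.

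By the stopping rule, and after reversing the order if necessary, $w_i$ is complete to $B_j$ for all $i<j$. If $w_i$ is also complete to $B_j$ for all $i>j$, then $y_1w_2y_3w_1y_2$ is an induced $P_5$. Otherwise $w_2$ is anti-complete to $B_1$, and $y_1x_1w_1x_2w_2$ is an induced $P_5$.
\end{proof}

\section{Uniform sequences of colourings}\label{sec:uniform}

Throughout this section, $G$ is a $5$-vertex-critical $P_5$-free blow-up. Then $G$ is connected and, being different from $K_5$, it is $K_5$-free. Put
\[
 N=\max\{m,\;50(4^{18}+19)\},
\]
where $m$ is given by Lemma~\ref{lem:matching}.

For each vertex $v$, fix a $4$-colouring $\phi_v$ of $G-v$. The \emph{record} of $v$ is the following list of $124$ vertices, with repetitions allowed. The first four entries list $v$ and its twins, starting with $v$. Then, for each of the $24$ ways of renaming the colours of $\phi_v$, we choose a cycle as in Lemma~\ref{lem:cycle} and list the five vertices that follow $v$ on it. If the cycle has length five, the last of these is $v$ itself. Note that the record contains a neighbour of $v$ of each colour.

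Order $V(G)$ arbitrarily. The \emph{pattern} of a pair $u<v$ consists of the following information about the $248$ entries of their records: which pairs of entries are equal, adjacent or twins; which entries have a twin; and the colour of each entry under $\phi_u$ and under $\phi_v$, where defined. The number of patterns is bounded by an absolute constant. So if $G$ is sufficiently large, Ramsey's theorem gives vertices
\[
 v_{-N}<\cdots<v_0<\cdots<v_N
\]
all of whose pairs have the same pattern. We call this a \emph{uniform sequence}. Fix one, and write $\phi_i$ for $\phi_{v_i}$.

A \emph{row} is a sequence $X=(x_{-N},\ldots,x_N)$ obtained by reading one fixed position in the records of $v_{-N},\ldots,v_N$. For example, $V=(v_{-N},\ldots,v_N)$ is a row. A row is either constant or consists of distinct vertices. A non-constant row is a stable set, since $G$ is $K_5$-free. If $X$ and $Y$ are non-constant rows and $i\neq j$, then
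\begin{equation}\tag{$*$}\label{eq:distinct}
 x_i\text{ and }y_j\text{ are distinct and are not twins.}
\end{equation}
Indeed, if this failed for some $i<j$, then each of $y_2$ and $y_3$ would be $x_1$ or a twin of $x_1$, and so they would be equal or adjacent. The case $i>j$ is symmetric.

For a non-constant row $X$, we may therefore define
\[
 X^-=\phi_j(x_i)\quad(j<i),\qquad X^+=\phi_j(x_i)\quad(j>i).
\]
For any row with $x_i\neq v_i$, we also define $X^0=\phi_i(x_i)$. By uniformity, these colours do not depend on the choice of indices. It helps to think of $j$ as time: the vertex $x_i$ has colour $X^-$ before time $i$, colour $X^0$ at time $i$, and colour $X^+$ afterwards.

We write $X\to Y$ if $X$ and $Y$ are non-constant and, for all $i\neq j$, the vertices $x_i$ and $y_j$ are adjacent exactly when $i>j$.

\begin{lemma}\label{lem:arrow}
Let $X$ and $Y$ be rows such that $x_i$ and $y_i$ are adjacent but are not twins. If $x_i$ is non-adjacent to $y_j$ for $i<j$, then $X\to Y$.
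\end{lemma}
\begin{proof}
Neither row is constant, since otherwise $x_1$ would be adjacent to $y_2$. If $X\to Y$ fails, then by uniformity the edges $x_iy_i$ form an induced matching. No two of its vertices are twins, so it is also an induced matching of the prime graph underlying $G$. This contradicts Lemma~\ref{lem:matching}.
\end{proof}

\begin{lemma}\label{lem:complete}
If $X\to Y\to Z$, then $x_i$ is adjacent to $z_j$ for all $i\neq j$.
\end{lemma}
\begin{proof}
If this fails for $i>j$, then $x_4y_2z_1y_5z_3$ is an induced $P_5$. If it holds for $i>j$ and fails for $i<j$, then $x_2y_1x_4z_3y_5$ is an induced $P_5$.
\end{proof}

\section{Proofs}\label{sec:proofs}

As in~\cite{JJGH25}, we use substitution to reduce to graphs whose homogeneous sets are simple. We therefore begin with blow-ups.

\begin{theorem}\label{thm:blowup}
Every sufficiently large $5$-vertex-critical $P_5$-free blow-up is isomorphic to some $G_q$.
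\end{theorem}
\begin{proof}
Let $G$ be such a graph, with a uniform sequence as in Section~\ref{sec:uniform}. In \ref{c:start}--\ref{c:close} we find four rows whose colours rotate as time passes. In \ref{c:dich}--\ref{c:window} we determine how other vertices attach to these rows. In \ref{c:shift} and \ref{c:edges} we use the attachments to show that a shortest cycle from Lemma~\ref{lem:cycle} has all the edges of $G_q$.

\begin{enumerate}[label=(\arabic*),series=claims]

\item\label{c:start}
No $v_i$ has a twin. After renaming the colours in the same way in all $\phi_i$, we have $V^-=0$ and $V^+=1$, and there is a row $X$ with $X\to V$ and $X^-=3$.

\begin{proof2}
Let $T_i$ consist of $v_i$ and its twins. These cliques are pairwise anti-complete and have a common size $w$. Put $A=\phi_i(T_j)$ and $B=\phi_j(T_i)$ for $i<j$, so that $|A|=|B|=w$. The set $\phi_i(T_i\setminus\{v_i\})$ does not depend on $i$ and has only $w-1$ elements. Choose $\alpha\in A$ and $\beta\in B$ outside it.

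There are rows $X$ and $Y$ such that $x_i$ and $y_i$ are neighbours of $v_i$, with $X^0=\alpha$ and $Y^0=\beta$. Neither $x_i$ nor $y_i$ is a twin of $v_i$. Let $i<j$. The vertex $y_j$ is not in $T_i$, since it is adjacent to $v_j$. Under $\phi_j$ it has the same colour as a vertex of $T_i$, so it is non-adjacent to $v_i$. Similarly, $x_i$ is non-adjacent to $v_j$. Thus $X\to V\to Y$ by Lemma~\ref{lem:arrow}.

By Lemma~\ref{lem:complete}, $x_5$ and $y_1$ are adjacent. Both are complete to $T_2\cup T_4$, on which $\phi_3$ uses all colours of $A\cup B$. Hence $|A\cup B|\leq2$ and $X^-\notin A\cup B$. Also $\beta\notin A$, because $\phi_1(y_1)=\beta$ and $\phi_1(T_2)=A$. It follows that $w=1$, and that $V^-=\alpha$, $V^+=\beta$ and $X^-$ are three different colours.
\end{proof2}
\end{enumerate}

Put $F_{-1}=X$ and $F_0=V$. Let $F_1,\ldots,F_5$ be the rows given by the five vertices following $v_i$ on the cycle that was recorded for the present names of the colours. We write $f^r_i$ for the term of $F_r$ with index $i$.

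\begin{enumerate}[label=(\arabic*),resume=claims]

\item\label{c:rows}
For $r=0,\ldots,5$, we have $F_{r-1}\to F_r$, $F_{r-1}^-=r-1$ and $F_r^+=r+1$, and no vertex of $F_r$ has a twin.

\begin{proof2}
For $r=0$ this is \ref{c:start}. Suppose that it holds up to some $r\leq4$. We first note that $F_{r+1}^0=r+1$. This is immediate for $r\leq3$. For $r=4$ we have $F_4^+=1=V^+$, so $f^4_i$ is non-adjacent to $v_i$. The recorded cycle then has length greater than five, and $F_5^0=1$.

The vertices $f^r_i$ and $f^{r+1}_i$ are adjacent and are not twins. For $i<j$, both $f^r_i$ and $f^{r+1}_j$ have colour $r+1$ under $\phi_j$. So $F_r\to F_{r+1}$ by Lemma~\ref{lem:arrow}.

Next we show that $F_r^-=r$. This is known for $r=0$. For $r\geq1$, using Lemma~\ref{lem:complete}, the vertex $f^r_2$ is adjacent to $f^{r+1}_1$, $f^{r-1}_3$ and $f^{r-2}_3$. Their colours under $\phi_1$ are $r+1$, $r-1$ and $r-2$, so $\phi_1(f^r_2)=r$.

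Finally, $f^{r+1}_1$ is adjacent to $f^r_2$, $f^r_4$ and $f^{r-1}_4$, whose colours under $\phi_3$ are $r+1$, $r$ and $r-1$. Hence $F_{r+1}^+=r+2$. By \eqref{eq:distinct}, a twin of $f^{r+1}_1$ would be different from $v_3$ and adjacent to the same three vertices. It would also have colour $r+2$ under $\phi_3$, which is impossible.
\end{proof2}

\item\label{c:close}
$F_4\to F_1$.

\begin{proof2}
Since $f^4_1$ and $f^1_3$ both have colour $1$ under $\phi_2$, the vertex $f^4_i$ is non-adjacent to $f^1_j$ for $i<j$. Consider the path
\[
 f^0_3\,f^1_2\,f^3_1\,f^5_4\,f^4_5 ,
\]
whose edges are given by \ref{c:rows} and Lemma~\ref{lem:complete}. The pair $f^0_3f^3_1$ is monochromatic under $\phi_2$, the pair $f^0_3f^5_4$ under $\phi_4$, and the pairs $f^0_3f^4_5$ and $f^1_2f^5_4$ under $\phi_6$. The pair $f^3_1f^4_5$ is non-adjacent because $F_3\to F_4$. As the path is not induced, $f^4_5$ is adjacent to $f^1_2$. The claim follows by uniformity.
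\end{proof2}
\end{enumerate}

Put $a^0_i=f^4_i$ and $a^c_i=f^c_i$ for $c=1,2,3$, and read these superscripts modulo $4$. Let $Q_i=\{a^0_i,a^1_i,a^2_i,a^3_i\}$. By \ref{c:rows}, \ref{c:close} and Lemma~\ref{lem:complete}, the following hold for all $c\in\mathbb Z_4$ and all $i\neq j$.

\smallskip
$\bullet$ $a^c_i$ is non-adjacent to $a^c_j$ and adjacent to $a^{c+2}_j$.

$\bullet$ $a^c_i$ is adjacent to $a^{c+1}_j$ if and only if $i>j$.

$\bullet$ $\phi_j(a^c_i)$ equals $c$ if $j<i$, and equals $c+1$ if $j>i$.
\smallskip

\noindent In particular, $Q_i\cup Q_j$ is connected for all $i\neq j$.

\begin{enumerate}[label=(\arabic*),resume=claims]

\item\label{c:dich}
Suppose that $\phi_s(x)=\phi_t(x)=c$ and $t-s\geq10$. Then one of the following holds:
\begin{enumerate}[(a),noitemsep]
\item $N(x)\cap Q_i=\{a^{c+1}_i,a^{c+2}_i\}$ for all $i$ with $s+3\leq i\leq t-3$;
\item $x$ is anti-complete to $Q_i$ for all $i$ with $s+3\leq i\leq t-3$.
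\end{enumerate}

\begin{proof2}
Let $s<i<t$. Every vertex of $Q_i$ has different colours under $\phi_s$ and $\phi_t$, so $x\notin Q_i$. Since $\phi_s(a^c_i)=c=\phi_t(a^{c-1}_i)$, the vertex $x$ is non-adjacent to $a^c_i$ and $a^{c-1}_i$.

For $s+2\leq i<j\leq t-2$, the path
\[
 a^{c+1}_i\,a^{c-1}_{t-1}\,a^c_{s+1}\,a^{c+2}_j
\]
is induced, and $x$ has no neighbour in its interior. As $G$ is $P_5$-free, $x$ is adjacent to both of its ends or to neither. Applying this with $i=s+2$ and all $j$, and then with $j=t-2$ and all $i$, proves the claim.
\end{proof2}

\item\label{c:static}
If $t-s\geq50$ in \ref{c:dich}, then (a) holds.

\begin{proof2}
Otherwise $x$ is anti-complete to $M=Q_{s+3}\cup\cdots\cup Q_{t-3}$. Let $x'$, $y$, $u$ be the last three vertices of a shortest path from $x$ to $M$. Then $u\in M$, $y\notin M$, and $x'$ is anti-complete to $M$.

At least five of the six colourings $\phi_s,\phi_{s+10},\ldots,\phi_{s+50}$ are defined on $y$. Two of them, say $\phi_{s'}$ and $\phi_{t'}$ with $s'<t'$, give $y$ the same colour $d$. Apply \ref{c:dich} to $y$, $s'$ and $t'$, and put $M'=Q_{s'+3}\cup\cdots\cup Q_{t'-3}\subseteq M$.

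If (a) holds for $y$, then $x'\,y\,a^{d+1}_{s'+4}\,a^{d-1}_{s'+5}\,a^d_{s'+3}$ is an induced $P_5$. So $y$ is anti-complete to $M'$, and $u=a^e_l$ for some $e$ and some $l$ outside $[s'+3,t'-3]$. Then $u$ is adjacent to $a^{e+2}_{s'+3}$ and not to $a^e_{s'+3}$. Since $M'$ is connected, $u$ is mixed on an edge of $M'$. This edge induces a $P_5$ together with $u$, $y$ and $x'$, a contradiction.
\end{proof2}
\end{enumerate}

A \emph{window} for a set $S\subseteq V(G)$ is a pair $(s,t)$ with $t-s\geq50$ such that $\phi_s$ and $\phi_t$ are both defined on all of $S$ and agree there.

\begin{enumerate}[label=(\arabic*),resume=claims]

\item\label{c:window}
Every set $S$ of at most $18$ vertices has a window with $s>0$ and a window with $t<0$. If $(s,t)$ is a window for $S$, $x\in S\setminus\{v_l\}$ and $\phi_s(x)=c$, then
\[
 \phi_l(x)\in\{c-1,c\}\ \text{ if } l<s,\qquad \phi_l(x)\in\{c,c+1\}\ \text{ if } l>t .
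\]

\begin{proof2}
At least $4^{18}+1$ multiples $l$ of $50$ in $[1,N]$ satisfy $v_l\notin S$. Two of the corresponding colourings agree on $S$. The same argument works in $[-N,-1]$. By \ref{c:static}, $x$ is adjacent to $a^{c+1}_{s+3}$ and $a^{c+2}_{s+3}$. Under $\phi_l$ these have colours $c+1$ and $c+2$ if $l<s$, and colours $c+2$ and $c+3$ if $l>t$.
\end{proof2}
\end{enumerate}

Let $C=p_0p_1\cdots p_{4q}p_0$ be a shortest cycle given by Lemma~\ref{lem:cycle} for $v_0$ and $\phi_0$. Then $V(C)$ induces a spanning subgraph of $G_q$, where $p_i$ corresponds to $i$. The next claim follows a change of colour along $C$, in the spirit of the propagation paths of~\cite{CGSZ20}.

\begin{enumerate}[label=(\arabic*),resume=claims]

\item\label{c:shift}
Let $s>0$. Then $v_s=p_h$ for some $h\geq1$. For $i\neq h$, we have $\phi_s(p_i)=i+1$ if and only if $i<h$.

\begin{proof2}
Call $p_i$ \emph{shifted} if $p_i\neq v_s$ and $\phi_s(p_i)=i+1$. The vertex $p_0=v_0$ is shifted, since $V^+=1$. Its neighbour $p_{4q}$ is therefore not shifted. So it suffices to show that if $p_i$ is shifted, $i<4q$ and $p_{i+1}\neq v_s$, then $p_{i+1}$ is shifted.

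Take a window $(s',t')$ for $\{p_i,p_{i+1}\}$ with $t'<0$, and put $d=\phi_{s'}(p_i)$ and $e=\phi_{s'}(p_{i+1})$. If $i=0$, then $d=V^-=0$. If $i\geq1$, then \ref{c:window} shows that $\phi_0(p_i)=i$ and $\phi_s(p_i)=i+1$ both lie in $\{d,d+1\}$. In either case $d=i$, and so $e\neq i$.

By \ref{c:window} again, $\phi_0(p_{i+1})=i+1$ lies in $\{e,e+1\}$. Hence $e=i+1$, and $\phi_s(p_{i+1})\in\{i+1,i+2\}$. The neighbour $p_i$ has colour $i+1$ under $\phi_s$, so $p_{i+1}$ is shifted.
\end{proof2}

\item\label{c:edges}
If $ij\in E(G_q)$, then $p_ip_j\in E(G)$.

\begin{proof2}
We may assume that $p_i$ and $p_j$ are not consecutive on $C$. Let $S$ consist of the vertices at distance at most $4$ along $C$ from $p_i$ or $p_j$. By \ref{c:window}, $S$ has a window $(s,t)$ with $s>0$. By \ref{c:shift}, $v_s=p_h$ for some $h$, and $p_h\notin S$.

Let $p_l\in S$. If $l<h$, then $\phi_s(p_l)=l+1$ by \ref{c:shift}. If $l>h$, then \ref{c:window} applied to $\phi_0$ gives $\phi_s(p_l)\in\{l,l+1\}$, and so $\phi_s(p_l)=l$ by \ref{c:shift}. Now renumber $C$ cyclically so that $v_s$ becomes $p_0$. Since $C$ has length $4q+1$, in the new numbering
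\[
 \phi_s(p_l)=l+h\qquad\text{for all }p_l\in S .
\]
By Lemma~\ref{lem:Gq}(ii), every edge inside $V(C)$ is still an edge of $G_q$. We continue to call our two vertices $p_i$ and $p_j$. Then we may assume that $5\leq i<j\leq 4q-4$, and $j-i\equiv 2$ or $3\pmod4$.

Put $g_r=a^r_{s+3}$ and $g'_r=a^r_{s+4}$ for $r\in\mathbb Z_4$. Then $g'_r$ is adjacent to $g_{r+1}$. By \ref{c:static}, a vertex of $S$ of colour $c$ under $\phi_s$ is adjacent to $g_r$ and $g'_r$ if $r\in\{c+1,c+2\}$, and to neither of them otherwise.

Suppose that $l<l'$, that $l'-l\equiv3\pmod 4$, and that $p_{l-1},p_l,p_{l'},p_{l'+1}\in S$. We show that $p_l$ is adjacent to $p_{l'}$. Under $\phi_s$, the vertices $p_{l-1}$ and $p_{l'}$ have a common colour $c$, while $p_l$ and $p_{l'+1}$ have colour $c+1$. The vertices $p_{l-1}$ and $p_{l'+1}$ are non-adjacent, since their indices are non-adjacent in $G_q$. So the only possible chord of the path
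\[
 p_l\,p_{l-1}\,g_{c+1}\,p_{l'}\,p_{l'+1}
\]
is $p_lp_{l'}$, and this chord must be present.

This settles the case $j-i\equiv3$. It also shows that $p_{i-3}$ is adjacent to $p_i$. Suppose now that $j-i\equiv2$, and let $c=\phi_s(p_i)$. Then $p_{i-3}$ has colour $c+1$ and $p_j$ has colour $c+2$. These two vertices are non-adjacent, since their indices are non-adjacent in $G_q$. So the only possible chord of the path
\[
 p_j\,g'_c\,g_{c+1}\,p_i\,p_{i-3}
\]
is $p_ip_j$, and again it must be present.
\end{proof2}
\end{enumerate}

By Lemma~\ref{lem:cycle} and \ref{c:edges}, $V(C)$ induces $G_q$. Since $\chi(G_q)=5$ and $G$ is $5$-vertex-critical, $V(G)=V(C)$.
\end{proof}

It remains to remove the assumption that $G$ is a blow-up.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a $5$-vertex-critical $P_5$-free graph. By Lemma~\ref{lem:subst} and Theorem~\ref{thm:four}, every homogeneous set other than $V(G)$ has at most $b$ vertices. If the complement of $G$ is disconnected, then $V(G)$ is the union of two such sets and $|V(G)|\leq 2b$. So we may assume that both $G$ and its complement are connected. By a theorem of Gallai~\cite{G67}, the maximal homogeneous sets other than $V(G)$ then partition $V(G)$, and choosing one vertex from each of them gives a prime graph.

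For each of these sets $X$, substitute a clique of size $\chi(G[X])$. The resulting graph $G'$ is a blow-up with at least $|V(G)|/b$ vertices. It is $5$-vertex-critical by Lemma~\ref{lem:subst}, and it is $P_5$-free because $P_5$ has no twins. If $G$ is sufficiently large, Theorem~\ref{thm:blowup} gives $G'\cong G_q$ for some $q\geq2$. This graph has no twins, so $\chi(G[X])=1$ for every $X$. Being vertex-critical, each $G[X]$ is a single vertex. Hence $G\cong G'\cong G_q$.
\end{proof}

Finally, we show that one more colour allows exponentially many critical graphs.

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $q\geq2$ and $T\subseteq\{4,8,\ldots,4q-4\}$. Then $T\cup\{0\}$ is stable in $G_q$. Add a vertex $z$ adjacent to exactly the vertices of $G_q$ outside $T$, and then add a twin of each vertex of $T$. Let $T'$ be the set of added twins, and call the resulting graph $G(T)$.

Adding twins creates no induced $P_5$, so consider an induced $P_5$ in $G(T)-T'$. It contains $z$. The non-neighbours of $z$ in this graph form a stable set, so $z$ is the middle vertex. The other four vertices then induce a $2P_2$ in $G_q$, contrary to Lemma~\ref{lem:Gq}. Thus $G(T)$ is $P_5$-free.

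In a $5$-colouring of $G(T)$, the colour of $z$ would be absent from $V(G_q)\setminus T$ and from at least one vertex of each pair of twins. This would give a $4$-colouring of $G_q$, so $\chi(G(T))\geq6$. For $x\in V(G_q)$, we can colour $G_q-x$ with four colours and $T'\cup\{z\}$ with a fifth. By symmetry, this also covers the deletion of a vertex of $T'$. After deleting $z$, we can colour $G_q-0$ with four colours and $T'\cup\{0\}$ with a fifth. Hence $G(T)$ is $6$-vertex-critical.

For large $n$, put $q=\lfloor 2n/9\rfloor$ and $r=n-4q-2=q/2+O(1)$. There are $\binom{q-1}{r}=2^{2n/9-O(\log n)}$ sets $T$ of size $r$, and each gives a graph with $n$ vertices. Since $G_q$ has no twins, $G(T)-z$ determines $T$ up to an automorphism of $G_q$. There are at most $n$ choices for $z$, so by Lemma~\ref{lem:Gq} at most $2n^2$ sets $T$ give the same graph up to isomorphism. This leaves $2^{2n/9-O(\log n)}$ non-isomorphic graphs.

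Adding $k-6$ universal vertices turns them into non-isomorphic $k$-vertex-critical $P_5$-free graphs. As $2/9>1/5$, the theorem follows.
\end{proof}

\end{document}
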